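\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Fr}{\mathsf{F}}

\title[The Dixmier-Moeglin equivalence over arbitrary fields]{The Dixmier-Moeglin equivalence for cocommutative Hopf algebras and their extensions over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

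\begin{document}

\begin{abstract}
Let $H$ be a noetherian Hopf algebra of finite Gelfand-Kirillov dimension over a field of any characteristic. We prove that $H$ satisfies the Dixmier-Moeglin equivalence if it is an extension of a cocommutative Hopf algebra by a Hopf algebra that is finite over a central Hopf subalgebra. In particular, the theorem of Bell and Leung on cocommutative Hopf algebras needs no hypothesis on the field. We also prove a converse in positive characteristic: for a cocommutative Hopf algebra with polycyclic-by-finite group of grouplikes and finitely generated connected part of polynomial growth, the equivalence forces finite Gelfand-Kirillov dimension. In contrast with characteristic zero, it can fail when the group of grouplikes is infinite cyclic.
\end{abstract}

\maketitle

\section{Introduction}
Dixmier \cite{Dix} and Moeglin \cite{Moe} showed that the primitive ideals of the enveloping algebra of a finite-dimensional complex Lie algebra can be recognized among the prime ideals in two ways, one algebraic and one topological. Irving and Small \cite{IS} extended this to all fields of characteristic zero. The same description has since been found for many other algebras, notably for quantized coordinate rings \cite{GL}.

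For a semiprime noetherian algebra $R$ over a field $k$, we write $\Frac(R)$ for its Goldie quotient ring and $\cC(R)$ for the centre of $\Frac(R)$. A prime ideal $P$ of a noetherian algebra $R$ is \emph{rational} if $\cC(R/P)$ is algebraic over $k$. It is \emph{locally closed} if it differs from the intersection of the primes that properly contain it.

\begin{defn}{\em A noetherian algebra satisfies the \emph{Dixmier-Moeglin equivalence} if the following conditions on a prime ideal $P$ are equivalent:
\begin{enumerate}
\item[$(A)$] $P$ is primitive;
\item[$(B)$] $P$ is rational;
\item[$(C)$] $P$ is locally closed.
\end{enumerate}}
\end{defn}

Lorenz \cite{Lor1} found polycyclic group algebras for which the equivalence fails. They have exponential growth, and this led Bell and Leung to the following conjecture.

\begin{conj}[{\cite[Conjecture 1.3]{BL}}]\label{conj}
The Dixmier-Moeglin equivalence holds for all finitely generated noetherian complex Hopf algebras of finite Gelfand-Kirillov dimension.
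\end{conj}

They proved it for cocommutative Hopf algebras over algebraically closed fields of characteristic zero \cite[Theorem 1.4]{BL}. Still in characteristic zero, Bell, Le\'on S\'anchez and Moosa \cite{BLM} proved it for Hopf Ore extensions of commutative Hopf domains, and Brown and Stafford \cite{BS} for the Drinfeld double of the Jordan plane. Bell, Brown and Stafford \cite{BBS} showed that the group algebra of a polycyclic-by-finite group over any field satisfies the equivalence exactly when the group is nilpotent-by-finite. They deduced a converse to the theorem of Bell and Leung, and asked what happens over arbitrary fields \cite[Question 2.15]{BBS}.

We remove both hypotheses on the field from the theorem of Bell and Leung, and we weaken cocommutativity. We call $H$ an \emph{extension of $U$ by $K$} if $K$ is a normal Hopf subalgebra of $H$, the algebra $H$ is faithfully flat over $K$ on both sides, and $U=H/K^+H$.

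\begin{thm}\label{thm: main}
Let $k$ be any field and let $H$ be a Hopf $k$-algebra of finite Gelfand-Kirillov dimension. Suppose that $H$ is an extension of a cocommutative Hopf algebra $U$ by a Hopf algebra $K$ that is a finite module over a Hopf subalgebra contained in the centre of $K$. Then $H$ is noetherian if and only if $K$ and $U$ are finitely generated algebras. In this case $H$ satisfies the Nullstellensatz and the Dixmier-Moeglin equivalence.
\end{thm}

Here $K$ may be commutative, or finite-dimensional, or a quantized coordinate ring or enveloping algebra at a root of unity \cite[Part III]{BG}. The Hopf algebra $H$ need not be pointed. The case $K=k$ is the following.

\begin{cor}
Over any field, a cocommutative Hopf algebra of finite Gelfand-Kirillov dimension that is noetherian or finitely generated has both properties and satisfies the Dixmier-Moeglin equivalence.
\end{cor}

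In characteristic zero the first assertion is in \cite[Theorem 3.1]{BGi}. Our second theorem shows that the growth hypothesis is exactly the right one. Over an algebraically closed field, a cocommutative Hopf algebra is a smash product $H^0\#k[\Gamma]$, where $H^0$ is connected and $\Gamma$ is the group of grouplikes \cite[5.6.4]{Mon}.

\begin{thm}\label{thm: converse}
Let $k$ be algebraically closed and let $H=H^0\#k[\Gamma]$ be cocommutative. Suppose that $H^0$ is finitely generated of finite Gelfand-Kirillov dimension and that $\Gamma$ is polycyclic-by-finite. Then $H$ is noetherian, and it satisfies the Dixmier-Moeglin equivalence if and only if it has finite Gelfand-Kirillov dimension.
\end{thm}

In characteristic zero this is \cite[Corollary 1.3]{BBS}, and there both conditions are equivalent to $\Gamma$ being nilpotent-by-finite. That last equivalence is false in characteristic $p$, even for $\Gamma=\mathbb{Z}$. The example is at the end of Section \ref{sec: converse}, and it answers \cite[Question 2.15]{BBS} in the negative. We do not settle Conjecture \ref{conj}, nor its pointed case.

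As in \cite{BL}, we first establish the Nullstellensatz and then prove $(B)\implies(C)$ by separating off the group. Two things used there are no longer available. In characteristic $p$ the connected part is not the enveloping algebra of a finite-dimensional Lie algebra, and $\Gamma$ need not act on it through an algebraic group; here we use the growth hypothesis to supply the missing finiteness. When $K\neq k$, the action on the centre of $K$ need not be locally finite even under this hypothesis. We therefore build the relevant commutative algebras in steps, each locally finite over the one before, and apply Lorenz's theorems on rational actions to a Tannakian group at each step. This is modelled on the use of compound isotriviality and binding groups in \cite{BLM}.

\section{Extensions of polynomially bounded growth}
This section describes the structure of $H$ and proves the Nullstellensatz. Through the end of Section \ref{sec: BC}, we let $H$, $K$ and $U$ be as in Theorem \ref{thm: main}. Unless we say otherwise, $K$ and $U$ are finitely generated and $k$ is algebraically closed. We use Sweedler notation without summation signs, and $\cP(B)$ is the space of primitive elements of a Hopf algebra $B$.

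\begin{lem}\label{lem: growth}
Let $B$ be a Hopf algebra and let $L$ be an algebra that acts linearly on $\cP(B)$. Suppose that $L$ is generated by a finite-dimensional subspace $\Sigma$ containing $1$. If $x\in\cP(B)$ and $\dim (k+\Sigma^n\cdot x)^n$ is polynomially bounded in $n$, then $L\cdot x$ is finite-dimensional.
\end{lem}
\begin{proof}
Otherwise the spaces $\Sigma^n\cdot x$ increase strictly, so $\Sigma^n\cdot x$ contains $n$ linearly independent primitive elements. The subalgebra generated by $\cP(B)$ is its enveloping algebra, restricted in positive characteristic. Hence the $2^n$ ordered square-free products of these elements are linearly independent. They lie in $(k+\Sigma^n\cdot x)^n$, a contradiction.
\end{proof}

Write $U=U^0\#k[\Gamma]$ with $U^0$ connected. Since $k[\Gamma]$ is a quotient of $U$, the group $\Gamma$ is finitely generated, and it is nilpotent-by-finite by Gromov's theorem. In characteristic zero $U^0=U(\fl)$, where $\fl=\cP(U)$ is finite-dimensional.

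\begin{prop}\label{prop: D}
The adjoint action of $U$ on $U^0$ is locally finite, and $U^0$ is generated by a finite-dimensional subcoalgebra $D\ni 1$ that is stable under this action.
\end{prop}
\begin{proof}
By cocommutativity, the coproduct of $U^0$ commutes with the adjoint action. So $\cP(U)$ is a submodule. Let $\Sigma\ni1$ be a finite-dimensional subcoalgebra that generates $U$, and let $x\in\cP(U)$. Then $(k+\Sigma^n\cdot x)^n\subseteq V^{n(2n+1)}$ for $V=\Sigma+S(\Sigma)+kx$. By Lemma \ref{lem: growth}, $\cP(U)$ is locally finite.

The iterated coproduct embeds the $n$th factor of the coradical filtration of $U^0$ in $\cP(U)^{\otimes n}$ as a submodule. Over a finitely generated algebra, an extension of locally finite modules is locally finite. Thus $U^0$ is locally finite. Now $U$ is generated by $\Gamma$ and a finite-dimensional subcoalgebra of $U^0$, which we may enlarge to a stable one $D$. The algebra generated by $D$ is normalized by $\Gamma$, so it equals $U^0$.
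\end{proof}

In characteristic zero we take $D=k+\fl$. Let $k=D_0\subseteq\cdots\subseteq D_m=D$ be the coradical filtration of $D$. Its terms are stable under the adjoint action, and
\begin{equation}\label{eq: corad}
\Delta(u)\in u\otimes1+1\otimes u+D_{i-1}\otimes D_{i-1}\qquad(u\in D_i,\ i\ge1).
\end{equation}

Let $\pi:H\to U$ be the projection, and put $\lambda(h)=\pi(h_1)\otimes h_2=h_{-1}\otimes h_0$. Faithful flatness has the following standard consequences; see \cite{Tak} and \cite[Theorem I]{Sch}. The algebra of coinvariants of $\lambda$ is $K$. The two maps $H\otimes_KH\to U\otimes H$ that send $a\otimes b$ to $a_{-1}\otimes a_0b$ and to $b_{-1}\otimes ab_0$ are bijective. Finally $H$ is an injective $U$-comodule, so there is a comodule map $j:U\to H$ with $j(1)=1$. For a subcoalgebra $W$ of $U$ we put $H(W)=\lambda^{-1}(W\otimes H)$.

\begin{lem}\label{lem: HW}
Let $W$ and $W'$ be subcoalgebras of $U$.
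\begin{enumerate}
\item[(i)] $H(W+W')=H(W)+H(W')$ and $H(WW')=H(W)H(W')$.
\item[(ii)] If $\dim W<\infty$, then $H(W)$ is a finite $K$-module on each side.
\item[(iii)] For $i\geq 1$, $H(D_i)=H(D_{i-1})+j(D_i)K=H(D_{i-1})+Kj(D_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
By flatness, the two bijections restrict to isomorphisms from $H(W)\otimes_KH$ and $H\otimes_KH(W)$ onto $W\otimes H$. Faithful flatness now gives (ii) and the formula for sums. If the first bijection sends $\sum a_r\otimes b_r$ to $w\otimes1$ and $\sum a'_s\otimes b'_s$ to $w'\otimes 1$, then it sends $\sum a_ra'_s\otimes b'_sb_r$ to $ww'\otimes1$. So the inclusion $H(W)H(W')\subseteq H(WW')$ becomes surjective after applying $-\otimes_KH$, and is an equality.

For (iii), let $\{w_l\}$ be a basis of $D_i$ modulo $D_{i-1}$. For $y\in H(D_i)$ write $\lambda(y)\equiv\sum w_l\otimes b_l$ modulo $D_{i-1}\otimes H$. Coassociativity and (\ref{eq: corad}) show that $b_l\in K$. Then $y-\sum j(w_l)b_l$ and $y-\sum b_lj(w_l)$ lie in $H(D_{i-1})$.
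\end{proof}

It follows that $H=\bigoplus_{\gamma\in\Gamma}H_\gamma$ is strongly graded, where $H_\gamma=H(U^0\gamma)$. Its neutral component $A=H(U^0)$ is generated by $H(D)$.

Suppose that $H\to T$ is an algebra homomorphism. Then $H$ acts on $T$ by $h\cdot t=h_1tS(h_2)$, and the centralizer $T^K$ of $K$ is the subspace killed by $K^+$. Since $K^+H=HK^+$, the algebra $T^K$ is a $U$-module algebra, and $ht=(h_{-1}\cdot t)h_0$ for $t\in T^K$. Given $\gamma\in\Gamma$, choose $a_r\in H(k\gamma)$ and $b_r\in H(k\gamma^{-1})$ with $\sum a_rb_r=1$. Then
\begin{equation}\label{eq: action}
\gamma\cdot t=\sum a_rtb_r,\qquad \xi\cdot t=[j(\xi),t]\qquad(t\in T^K,\ \xi\in\cP(U)).
\end{equation}

Let $C$ be the sum of all subcoalgebras of $K$ that lie in the centre $Z(K)$. It is the largest central Hopf subalgebra of $K$. So $K$ is a finite $C$-module, and $C$ is finitely generated by the Artin-Tate lemma.

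\begin{lem}\label{lem: C}
The algebra $C$ is $U$-stable. The formula $\beta(\pi(h))=h_1S(h_3)\otimes\pi(h_2)$ defines a coaction $\beta:U\to C\otimes U$ that makes $U$ a comodule coalgebra. Writing $\beta(u)=u^{[-1]}\otimes u^{[0]}$, we have
\begin{equation}\label{eq: matched}
\Delta(u\cdot c)=(u_1\cdot c_1)\,u_2^{[-1]}\otimes u_2^{[0]}\cdot c_2\qquad(u\in U,\ c\in C).
\end{equation}
\end{lem}
\begin{proof}
By normality $U\cdot C\subseteq Z(K)$. The identity
$$\Delta(h\cdot c)=h_1c_1S(h_3)\otimes\pi(h_2)\cdot c_2$$
shows that $U\cdot C$ is a left coideal of $K$. If $z\in U\cdot C$, then $\Delta(z)$ commutes with $\Delta(K)$ and with $1\otimes K$, hence with $K\otimes1$. So the coefficient coalgebra of this coideal is central in $K$. It contains $U\cdot C$, whence $U\cdot C\subseteq C$.

The map $h\mapsto h_1S(h_3)\otimes\pi(h_2)$ kills $HK^+$. It therefore makes $U$ a left $H$-comodule coalgebra; let $E\subseteq H$ be the coefficient coalgebra. As the map also kills $K^+H$, we have $K^+\cdot E=0$, so $E$ centralizes $K$. Cocommutativity of $U$ gives $\pi|_E=\epsilon$, so $E\subseteq K$. Hence $E\subseteq C$. Substituting $h_1c_1=(\pi(h_1)\cdot c_1)h_2$ in the displayed identity gives (\ref{eq: matched}).
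\end{proof}

\begin{prop}\label{prop: A}
Each $c\in C$ acts locally nilpotently on $A$ by commutators. Moreover:
\begin{enumerate}
\item[(i)] In characteristic zero, let $x_1,\ldots,x_d$ be the images under $j$ of a basis of $\fl$. They generate $A$ over $K$, and $[x_i,K]\subseteq K$ and $[x_i,x_l]\in K+\sum_s Kx_s$.
\item[(ii)] In characteristic $p$, there is a power $q$ of $p$ such that $C^{(q)}=\{c^q:c\in C\}$ is central in $A$. The centre $Z(A)$ is finitely generated and $A$ is a finite $Z(A)$-module.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem: HW}(iii), $\lambda(H(D_i))\subseteq D_i\otimes K+D_{i-1}\otimes H$. Hence $[c,H(D_i)]\subseteq H(D_{i-1})$, and $(\ad c)^{m+1}$ kills $H(D)$. This gives the first assertion. Part (i) follows on applying $\lambda$ to the commutators. In characteristic $p$ we have $\ad(c^q)=(\ad c)^q$, so $C^{(q)}$ is central once $q>m$.

Let $A_i$ be the algebra generated by $H(D_i)$. We show by induction that $A_i$ is finite over a finitely generated subalgebra $Z_i$ of $Z(A)$. For $A_0=K$ take $Z_0=C^{(q)}$. Let $i\geq1$ and $u\in D_i$, and put $x=j(u)$. Let $W$ be one of $D_{i-1}$, $D_i$, $D$. The identity $vw=(v_1\cdot w)v_2$ in $U$ and (\ref{eq: corad}) give $D_{i-1}W\subseteq WD_{i-1}$ and $[u,W]\subseteq WD_{i-1}$. Since $\lambda(x)\in u\otimes1+D_{i-1}\otimes H$, we obtain
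$$[x,H(W)]\subseteq H(WD_{i-1})=H(W)H(D_{i-1}).$$

Let $y_1,\ldots,y_t$ be the images under $j$ of a basis of $D_i$ modulo $D_{i-1}$. The cases $W=D_{i-1}$ and $W=D_i$ give $[y_l,A_{i-1}]\subseteq A_{i-1}$ and $[y_l,y_{l'}]\in A_{i-1}+\sum_s y_sA_{i-1}$. Thus the ordered monomials in the $y_l$ span $A_i$ over $A_{i-1}$.

The case $W=D$ shows that $\ad y_l$ is an endomorphism of the finite $Z_{i-1}$-module $M=H(D)A_{i-1}$. As ${\rm End}_{Z_{i-1}}(M)$ is a noetherian module, there are $z_s\in Z_{i-1}$ with $(\ad y_l)^{p^r}=\sum_{s<r}z_s(\ad y_l)^{p^s}$ on $M$. Then $y_l^{p^r}-\sum_{s<r} z_sy_l^{p^s}$ commutes with $H(D)$, so it is central in $A$. We obtain $Z_i$ by adjoining these $t$ elements to $Z_{i-1}$. Finally $A=A_m$, and $Z(A)$ is a submodule of a finite $Z_m$-module.
\end{proof}

An algebra satisfies the \emph{Nullstellensatz} if its prime ideals are intersections of primitive ideals and its simple modules have algebraic endomorphism rings. The next proof adapts McConnell's generic freeness argument \cite{Mc} to strongly graded rings.

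\begin{prop}\label{prop: Null}
Over an arbitrary field $k$, the algebra $H$ is noetherian and satisfies the Nullstellensatz.
\end{prop}
\begin{proof}
Consider the following property of an algebra $R$: for every finitely generated $R[x,y]$-module $M$, there is a nonzero $f\in k[y]$ such that $M_f$ is free over $k[y]_f$. Over $k[y]_f$, projective modules are free.

First let $k$ be algebraically closed. By Proposition \ref{prop: A}, $A$ has a filtration whose associated graded ring is finite over a finitely generated central subalgebra. So $A$ is noetherian, and it has the property by Grothendieck's generic freeness lemma. A ring that is strongly graded by a polycyclic-by-finite group and has noetherian neutral component is noetherian \cite[Proposition 2.5]{Be}. In particular $H$ is noetherian.

The property passes to finite extensions. So, using a subnormal series of $\Gamma$, it is enough to pass it from a noetherian ring $R_0$ to a strongly $\mathbb{Z}$-graded ring $R=\bigoplus R_n$. Adjoin $x$ and $y$ to $R_0$, and let $M=RM_0$ with $M_0$ finite over $R_0$. Put $M_J=\sum_{n\in J}R_nM_0$. The chain
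$$M_0\subseteq M_{[0,1]}\subseteq\cdots\subseteq M_{[0,\infty)}\subseteq M_{[-1,\infty)}\subseteq\cdots$$
has union $M$. Apart from $M_0$, its factors are
$$R_n\otimes_{R_0}M_0/(M_0\cap M_{[-n,-1]})\quad\text{and}\quad R_{-n}\otimes_{R_0}M_0/(M_0\cap M_{[1,\infty)}).$$
Only finitely many quotients of $M_0$ occur here, since $M_0$ is noetherian, and one $f$ makes all of them free. Each $R_n$ is projective over $R_0$. So all the factors become projective over $k[y]_f$, and $M_f$ is free.

For general $k$, both conclusions descend from $H\otimes\bar k$. Indeed $f\in\bar k[y]$ divides a nonzero polynomial over $k$, and $M$ is a $k[y]$-summand of $M\otimes\bar k$. A simple $H[x]$-module with a transcendental endomorphism $y$ would be a vector space over $k(y)$, and so could not become free over any $k[y]_f$. Thus simple $H[x]$-modules have algebraic endomorphism rings. This implies the Nullstellensatz for $H$ by \cite[9.1.6]{MR}.
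\end{proof}

The Nullstellensatz gives $(C)\implies(A)\implies(B)$ by \cite[II.7.15]{BG}. The next two sections deal with the remaining implication.

\section{Periodic prime ideals}
Here we prove an equivariant form of $(B)\implies(C)$ for $C$ and, in positive characteristic, for $Z(A)$. By an \emph{action} on an algebra $R$ we mean an action of a group $\Gamma$ by automorphisms, together with a set $\fl$ of derivations that is stable under conjugation by $\Gamma$. In positive characteristic we allow no derivations. For algebras attached to $H$, the action is given by (\ref{eq: action}). The words \emph{stable} and \emph{invariant} refer to both $\Gamma$ and $\fl$.

A prime $\fp$ is \emph{periodic} if it is $\fl$-stable and its stabilizer $\Gamma_\fp$ has finite index in $\Gamma$. We call $R$ \emph{tame} if the following holds for every periodic prime $\fp$: whenever the invariants of $\Gamma_\fp$ and $\fl$ in $\cC(R/\fp)$ are just $k$, some element outside $\fp$ lies in all periodic primes that properly contain $\fp$. Since $k$ is algebraically closed, neither this condition on invariants nor tameness changes when $\Gamma$ is replaced by a subgroup of finite index.

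We use the following consequence of \cite[Theorem 1]{Lor2} and \cite[Theorem 1]{Lor3}.

\begin{thm}[Lorenz]\label{thm: Lorenz}
Let an affine algebraic group $\cG$ act rationally on a noetherian algebra $R$ whose rational primes are locally closed. If $(0)$ is $\cG$-prime and $\cC(R)^{\cG}=k$, then the nonzero $\cG$-prime ideals of $R$ have nonzero intersection.
\end{thm}

\begin{prop}\label{prop: Tannaka}
Let $E$ be a prime algebra with an action, and let $F\supseteq k$ be a stable central subfield. Suppose that $E$ is generated over $F$ by a stable finite-dimensional $F$-subspace $V$. Assume that $E$ is commutative, or that ${\rm char}\,k=0$ and $[V,V]\subseteq V$. If the invariants in $\cC(E)$ are $k$, then the nonzero periodic primes of $E$ have nonzero intersection.
\end{prop}
\begin{proof}
In characteristic $p$ we may assume that $F$ is perfect. Indeed, we can replace $E$ by the ring that $E$ and the perfect closure of $F$ generate inside the perfect closure of $E$. Every element of this ring has a $p^n$th power in $E$, so neither the hypothesis nor the conclusion changes.

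Consider finite-dimensional $F$-spaces equipped with a semilinear bijection for each $\gamma\in\Gamma$ and a connection along each $\xi\in\fl$. They form a Tannakian category over the field of invariants of $F$, which is $k$. By \cite[1.12 and 6.20]{De}, the Tannakian subcategory generated by $V$ has a fibre functor $\omega$ over $k$. This functor identifies it with the finite-dimensional representations of an affine group scheme $\cG$ of finite type, and over $\bar F$ it becomes isomorphic to the forgetful functor. We extend $\omega$ to directed unions.

The group scheme $\cG$ is reduced. This is automatic in characteristic zero. In characteristic $p$, let $R$ be the commutative $F$-algebra with $\omega(R)=\cO(\cG)$, the regular representation. It has no stable ideals except $0$ and $R$, so it is reduced. As $F$ is perfect, $\cO(\cG)\otimes_k\bar F\cong R\otimes_F\bar F$ is reduced.

The algebra $E'=\omega(E)$ is generated by $\omega(V)$. It is therefore a finitely generated commutative algebra, or a quotient of the enveloping algebra of a finite-dimensional Lie algebra in characteristic zero. In both cases its rational primes are locally closed \cite{IS}. Stable ideals of $E$ correspond to $\cG$-stable ideals of $E'$, compatibly with inclusions and products. So $(0)$ is $\cG$-prime in $E'$, and in particular $E'$ is semiprime.

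Let $z\in\cC(E')^{\cG}$. Multiplication by $z$ is an equivariant bimodule map from the stable ideal $I'=\{a\in E':za\in E'\}$ to $E'$. It corresponds to an equivariant bimodule map from a nonzero ideal of $E$ to $E$. Such a map is multiplication by an invariant element of $\cC(E)$, hence by a scalar. Since $I'$ contains a regular element, $z\in k$.

By Theorem \ref{thm: Lorenz}, some nonzero ideal of $E$ lies in every nonzero ideal that is prime among the stable ideals. The intersection of the orbit of a nonzero periodic prime is such an ideal, and the result follows.
\end{proof}

\begin{cor}\label{cor: tower}
Let $R\subseteq R'$ be finitely generated commutative algebras with compatible actions. Suppose that $R'$ is generated over $R$ by a stable finite $R$-submodule. If $R$ is tame, then so is $R'$.
\end{cor}
\begin{proof}
After shrinking $\Gamma$ and factoring out a periodic prime, we may assume that $R'$ is a domain and that the invariants in $\Frac(R')$ are $k$. Some nonzero $f\in R$ lies in all nonzero periodic primes of $R$. Proposition \ref{prop: Tannaka}, applied to $R'\otimes_R\Frac(R)$, gives a nonzero $g\in R'$ that lies in all nonzero periodic primes of $R'$ meeting $R$ trivially. Every nonzero periodic prime of $R'$ contains $fg$.
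\end{proof}

\begin{prop}\label{prop: tame}
The algebra $C$ is tame. In positive characteristic, so is $Z(A)$.
\end{prop}
\begin{proof}
Let $G$ be the algebraic group of characters of $C$, and let $G^0$ be its identity component. By Lemma \ref{lem: C}, $G$ acts rationally on $U$ by coalgebra automorphisms that fix $1$. So $G$ preserves $\cP(U)$ and permutes $\Gamma$ with finite orbits, and $G^0$ fixes $\Gamma$ pointwise. Let $\phi_\gamma$ be the automorphism of the variety $G$ induced by $\gamma$. Then (\ref{eq: matched}) gives
\begin{equation}\label{eq: phi}
\phi_\gamma(gx)=\phi_\gamma(g)\phi_\gamma(x)\qquad(g\in G^0,\ x\in G).
\end{equation}
In particular $\phi_\gamma$ restricts to a group automorphism of $G^0$. We shrink $\Gamma$ so that it preserves each component $X$ of $G$. It is enough to show that $R=\cO(X)$ is tame.

\emph{Step 1.} After shrinking $\Gamma$ again, there is a chain $G^0=G_0\supseteq\cdots\supseteq G_s=1$ of closed connected $\Gamma$-stable normal subgroups such that $\Gamma$ acts locally finitely on each $\cO(G_i/G_{i+1})$.

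To see this, let $\Sigma\subseteq\Gamma$ be finite and let $W\subseteq C$ be finite-dimensional. By (\ref{eq: action}), $(k+\Sigma^n\cdot W)^n\subseteq V^{n(2n+1)}$ for a fixed finite-dimensional $V\subseteq H$. So $\dim(k+\Sigma^n\cdot W)^n$ is polynomially bounded. The same then holds in every $\Gamma$-stable subquotient algebra of $C$.

Start with the radical and the unipotent radical of $G^0$. Continue with the derived series of the latter, refined by subgroups of $p^n$th powers in characteristic $p$. The factors are a semisimple group, a torus, and vector groups. For the semisimple factor, the inner automorphisms have finite index among all automorphisms, so the action is locally finite. The coordinate ring of a vector group is generated by primitive elements, so Lemma \ref{lem: growth} applies.

Let $\Lambda$ be the character group of the torus. Suppose that some $\gamma$ has an eigenvalue of absolute value greater than $1$ on $\Lambda$. Passing to a power, we may assume that this absolute value is at least $2$. For suitable $\chi\in\Lambda$, the $2^n$ subset sums of $\gamma\chi,\ldots,\gamma^n\chi$ are then distinct, contrary to the polynomial bound. So all eigenvalues are roots of unity, by Kronecker's theorem. Shrink $\Gamma$ so that it acts trivially on $\Lambda/3\Lambda$. Then it acts by unipotent matrices. By Kolchin's theorem the torus has a chain of stable subtori with trivial action on the factors. Their preimages are normal in $G^0$, because the radical of a connected reductive group is central. This completes Step 1.

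\emph{Step 2.} Let $R_i$ be the algebra of functions on $X$ that are invariant under left translation by $G_i$. Thus $R_0=k$ and $R_s=R$, and each $R_i$ is finitely generated and stable under $\Gamma$ and $G^0$. We claim that $R_{i+1}$ is generated over $R_i$ by a finite $R_i$-submodule $M_i$ that is stable under $\Gamma$ and $G^0$.

The map ${\rm Spec}\,R_{i+1}\to{\rm Spec}\,R_i$ is a torsor for $G_i/G_{i+1}$, and the coaction $R_{i+1}\to\cO(G_i/G_{i+1})\otimes R_{i+1}$ is $\Gamma$-equivariant by (\ref{eq: phi}). Let $W$ be a finite-dimensional $\Gamma$-stable subcoalgebra of $\cO(G_i/G_{i+1})$. The preimage of $W\otimes R_{i+1}$ is $\Gamma$-stable, and it is a finite $R_i$-module by the argument of Lemma \ref{lem: HW}(ii). By Step 1, it generates $R_{i+1}$ when $W$ is large. Let $M_i$ be the sum of its $G^0$-translates. This module is still finite because $G^0$ acts rationally, and still $\Gamma$-stable by (\ref{eq: phi}).

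In characteristic $p$, Corollary \ref{cor: tower} now shows that $R$ is tame.

\emph{Step 3.} Suppose that ${\rm char}\,k=0$. For $v\in{\rm Lie}(G)$, let $\eta_v=(v\otimes{\rm id})\Delta$ be the infinitesimal left translation. A basis of ${\rm Lie}(G)$ gives a basis $\eta_1,\ldots,\eta_n$ of the $R$-module ${\rm Der}(R)$. Applying $v\otimes{\rm id}$ to (\ref{eq: matched}) with $u=\xi\in\fl$ gives
$$[\eta_v,\xi]=\eta_{v\circ\xi}+v(\xi^{[-1]})\,\xi^{[0]}.$$
Here $v\circ\xi\in{\rm Lie}(G)$, because $\epsilon\circ\xi=0$. So the $k$-span $\mathfrak d$ of the $\eta_l$ and of the image of $\fl$ in ${\rm Der}(R)$ is normalized by $\fl$ and by $\Gamma$.

Put $\tau=\eta_1\wedge\cdots\wedge\eta_n$. The action extends to the sum $R[\tau^{\pm1}]$ of the tensor powers of $\bigwedge^n_R{\rm Der}(R)$. The $k$-span $V\subseteq R\tau$ of the wedge products of $n$ elements of $\mathfrak d$ is finite-dimensional and stable, and it contains $\tau$. Let $B=k[V\tau^{-1}]\subseteq R$, so that $k[V][\tau^{-1}]=B[\tau^{\pm1}]$. Then $B$ is stable, and each $\xi\in\fl$ acts on $R$ as $\sum b_l\eta_l$ with $b_l\in B$.

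Adjoin the derivation $\tau\,\partial/\partial\tau$ to $\fl$. By Corollary \ref{cor: tower}, $k[V]$ is tame for this action. The map $\fp\mapsto\fp[\tau^{\pm1}]\cap k[V]$ takes periodic primes of $B$ to periodic primes of $k[V]$, and it preserves strict inclusions and fields of invariants. Taking coefficients of powers of $\tau$, we see that $B$ is tame.

Now $R_i$ and $M_i$ are stable under the $\eta_l$, so $BR_i$ and $BM_i$ are stable under $\fl$ as well as $\Gamma$. Corollary \ref{cor: tower}, applied to $B=BR_0\subseteq\cdots\subseteq BR_s=R$, shows that $R$ is tame.

\emph{Step 4.} Let ${\rm char}\,k=p$. The inclusion $C^{(q)}\subseteq C$ induces a homeomorphism of spectra with purely inseparable residue field extensions, so $C^{(q)}$ is tame. Since $H$ is strongly graded, (\ref{eq: action}) shows that $\Gamma$ preserves $Z(A)$. It also preserves $Z(A)\cap H(D^n)$, because $D$ is stable under conjugation. This intersection is a finite $C^{(q)}$-module, and it generates $Z(A)$ for large $n$. So $Z(A)$ is tame by Corollary \ref{cor: tower}.
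\end{proof}

\section{$(B)\implies(C)$}\label{sec: BC}
We now pass from the commutative algebras of the last section to $A$, and from $A$ to $H$. We begin with some standard facts. Let $R=\bigoplus R_\gamma$ be a strongly graded ring with $R$ and $R_1$ noetherian. The group permutes the ideals of $R_1$ by $I^\gamma=R_\gamma IR_{\gamma^{-1}}$.

\begin{lem}\label{lem: graded}
Let $P$ be a prime of $R$ and let $Q=P\cap R_1$. Then $Q$ is the intersection of a finite orbit of primes. The regular elements of $R_1/Q$ form an Ore set of regular elements in $R/P$, and the localization is a quotient of a strongly graded ring with neutral component $\Frac(R_1/Q)$.
\end{lem}
\begin{proof}
A stable ideal $I$ of $R_1$ satisfies $IR=RI$. So $Q$ is prime among the stable ideals, and grouping its minimal primes into orbits gives the first claim. Each homogeneous component $L$ of $R/QR$ is an invertible $R_1/Q$-bimodule, hence finite and torsion-free on both sides. It follows that $\Frac(R_1/Q)\otimes L=L\otimes\Frac(R_1/Q)$. So the regular elements of $R_1/Q$ form an Ore set in $R/QR$. This set misses $P/QR$, so it is regular modulo $P$ \cite[Chapter 10]{GW}.
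\end{proof}

The next lemma is a version of the polycentrality theorem of Roseblade and Smith \cite[\S11.3]{Pa}; compare \cite[Proposition 3.3]{BL}.

\begin{lem}\label{lem: RS}
Let $R=R_0*N$ be a crossed product of a semisimple ring $R_0$ by a nilpotent group $N$ that fixes the central idempotents of $R_0$. If $I\supsetneq J$ are ideals of $R$, then some element of $I\setminus J$ is central modulo $J$.
\end{lem}
\begin{proof}
Let $u_\gamma$ be the homogeneous units, let $\{N_i\}$ be the upper central series, and put $R_i=R_0*N_i$. We prove the following by induction on $i$. If $I\supsetneq J$ are ideals of $R_i$ that are stable under conjugation by all $u_\gamma$, then there is $y\in I\setminus J$ with $ry-yr\in J$ and $u_\gamma yu_\gamma^{-1}-y\in J$ for all $r\in R_0$ and $\gamma\in N$. For $i=0$, take the central idempotent that generates $I$.

For $i>0$, grade $R_i$ by $N_i/N_{i-1}$. Conjugation by $u_\gamma$ preserves each component. Let $Y$ be the support of an element of $I\setminus J$, chosen with $|Y|$ minimal; multiplying by a unit, we may assume $1\in Y$. Let $I'$ and $J'$ consist of the neutral components of those elements of $I$ and $J$, respectively, that are supported in $Y$. They are stable ideals of $R_{i-1}$.

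By minimality, an element of $I$ that is supported in $Y$ and has neutral component in $J'$ belongs to $J$. In particular $I'\supsetneq J'$. Choose $z\in I'\setminus J'$ by induction, and choose $y\in I$ supported in $Y$ with neutral component $z$. Then $y\notin J$. The elements $ry-yr$ and $u_\gamma yu_\gamma^{-1}-y$ are supported in $Y$ and have neutral components in $J'$, so they lie in $J$.
\end{proof}

Fix a rational prime $P$ of $H$. Put $T=H/P$ and $Q=P\cap A$. Let $Q_1$ be a minimal prime over $Q$, let $\Gamma_1$ be its stabilizer, and put $B=A/Q_1$. By Lemma \ref{lem: graded}, $\Frac(A/Q)\subseteq\Frac(T)$, and $\Frac(B)$ is one of the simple factors of $\Frac(A/Q)$. The group $\Gamma$ permutes these factors transitively.

Formula (\ref{eq: action}) makes $\Gamma_1$ act on the centralizer of $K$ in $\Frac(B)$, compatibly with its action on the ideals of $A$. A $\Gamma$-invariant element of $\cC(A/Q)$ commutes with $A$ and with each $H(k\gamma)$, so it lies in $\cC(T)=k$. Summing over the cosets of $\Gamma_1$, we deduce that
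\begin{equation}\label{eq: inv}
\cC(B)^{\Gamma_1}=k.
\end{equation}

\begin{prop}\label{prop: meet}
Every nonzero ideal of $T$ contains a regular element of $A/Q$.
\end{prop}
\begin{proof}
Let $\cT$ be the localization of $T$ at the regular elements of $A/Q$. We must show that $\cT$ is simple. Let $N$ be a normal nilpotent subgroup of finite index in $\Gamma$ that fixes each minimal prime over $Q$. Let $\cT'\subseteq\cT$ be the sum of the images of the homogeneous components indexed by $N$. An invertible bimodule over a simple artinian ring is free of rank one on each side. So $\cT'$ is a quotient of a crossed product as in Lemma \ref{lem: RS}, and each of its nonzero ideals meets its centre.

Apply Lemma \ref{lem: graded} to the grading by the finite group $\Gamma/N$. It shows that $\cT'$ is semiprime and that inverting its regular elements in $\cT$ gives a prime artinian ring. Hence each nonzero ideal of $\cT$ meets $\cT'$ in an ideal $I'$ that contains a regular element of $\cT'$.

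The group $\Gamma/N$ acts on $Z(\cT')$, and the invariants lie in $Z(\cT)=k$. So $Z(\cT')$ is reduced and algebraic over $k$, and every nonzero ideal of $\cT'$ contains a nonzero central idempotent. Let $e$ be a maximal central idempotent in $I'$. Then $(1-e)I'=0$, which forces $e=1$.
\end{proof}

\begin{prop}\label{prop: isolated}
The intersection of the primes of $A$ that properly contain $Q_1$ and have finite $\Gamma$-orbit properly contains $Q_1$.
\end{prop}
\begin{proof}
In characteristic $p$, the prime ring $B$ is finite over the image of $Z(A)$, so each of its nonzero ideals meets this image nontrivially. The result follows from (\ref{eq: inv}) and the tameness of $Z(A)$.

Let ${\rm char}\,k=0$, and let the $x_i$ be as in Proposition \ref{prop: A}. In a noetherian $\mathbb{Q}$-algebra, the minimal primes over an ideal stable under a derivation are stable too. Hence primes of $A$ contract to primes of $K$, and so to $\fl$-stable primes of $C$. Let $\bar C$ be the image of $C$ in $B$. Its nonzero elements act locally nilpotently by commutators, so they form an Ore set \cite[Lemma 4.7]{KL}. Let $\cB\subseteq\Frac(B)$ be the localization. Elements of $\Frac(\bar C)$ killed by $\fl$ are central in $\cB$. So by (\ref{eq: inv}) and Proposition \ref{prop: tame}, some nonzero $f\in\bar C$ lies in all nonzero periodic primes of $\bar C$.

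The localization $\cK\subseteq\cB$ of the image of $K$ is simple and finite-dimensional over its centre $F$. Put $\cB_1=\cK+\sum\cK x_i$, which is the localized image of $H(k+\fl)$. Let $V$ be the centralizer of $\cK$ in $\cB_1$. It is a finite-dimensional $F$-space, stable under $\Gamma_1$ and $\fl$. Also $[V,V]\subseteq V$, because $[V,\cB_1]\subseteq\cK V\subseteq\cB_1$. Let $E$ be the algebra generated by $V$. Then $E$ is noetherian and $\cK E\cong\cK\otimes_FE$.

Choose $\partial_1,\ldots,\partial_r\in\sum Fx_i$ and $f_1,\ldots,f_r\in F$ such that $[\partial_i,f_l]=\delta_{il}$ and the derivations $\ad\partial_i$ of $F$ have the same $F$-span as the $\ad x_i$. Every $F$-linear derivation of $\cK$ is inner, so $\cB_1=\cK V+\sum\cK\partial_i$. The $\ad\partial_i$ preserve $\cK$ and $V$, and $[\partial_i,\partial_l]\in\cB_1$. Hence the ordered monomials $\partial^\alpha$ span $\cB$ over $\cK E$.

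Consider a sum $\sum b_\alpha\partial^\alpha$ with $b_\alpha\in\cK E$, and let $\alpha$ have maximal total degree subject to $b_\alpha\ne0$. Applying $\prod_l(\ad f_l)^{\alpha_l}$ gives $\pm\alpha!\,b_\alpha$. So the $\partial^\alpha$ form a basis, and every nonzero ideal of $\cB$ meets $\cK E$, hence $E$, nontrivially. Likewise $\cB$ is free over $E$ on both sides.

An $\fl$-stable ideal $J$ of $E$ satisfies $J\cB=\cB J$. So primes of $\cB$ contract to primes of $E$, as they did for $K$. In particular $E$ is prime, and $\Frac(E)\subseteq\Frac(B)$ by freeness. An invariant element of $\cC(E)$ commutes with $\cK$ and with the $x_i$, so it is a scalar by (\ref{eq: inv}). By Proposition \ref{prop: Tannaka}, some nonzero $g\in E$ lies in all nonzero periodic primes of $E$. Clearing denominators, we may take $g\in B$.

Let $Q'\supsetneq Q_1$ be a prime with finite orbit. If $Q'/Q_1$ meets $\bar C$ nontrivially, then it contains $f$. Otherwise it is the contraction of a nonzero prime of $\cB$, and this prime meets $E$ in a nonzero periodic prime. Then $Q'/Q_1$ contains $g$. In both cases it contains $fBg\neq0$.
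\end{proof}

\begin{cor}\label{cor: lc}
Every rational prime $P$ of $H$ is locally closed.
\end{cor}
\begin{proof}
Let $J$ be the intersection in Proposition \ref{prop: isolated}. It is $\Gamma_1$-stable, so $J^*=\bigcap_\gamma J^\gamma$ is a finite intersection. No $J^\gamma$ is contained in $Q_1$, since $J^\gamma\supsetneq Q_1^\gamma$ and $Q_1$ is minimal over $Q$. Thus $J^*\not\subseteq P$.

Let $P'\supsetneq P$ be prime. Then $P'\cap A$ is the intersection of a finite orbit of primes, and it contains an element that is regular modulo $Q$ by Proposition \ref{prop: meet}. So some member of this orbit properly contains $Q_1$, and therefore contains $J$. Hence $J^*\subseteq P'$.
\end{proof}

It remains to remove the assumption that $k$ is algebraically closed.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose that $H$ is noetherian. Then so are $U$ and, by faithful flatness, $K$. A central subalgebra over which $K$ is finite is then noetherian \cite{FJ}. Noetherian Hopf algebras that are commutative or cocommutative are finitely generated \cite{Mol}, so $K$ and $U$ are finitely generated.

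Conversely, suppose that $K$ and $U$ are finitely generated. In view of Proposition \ref{prop: Null}, we need only show that a rational prime $P$ is locally closed. Put $T=H/P$ and $\bar T=T\otimes\bar k$. The ring $\Frac(T)\otimes\bar k$ is a localization of $\bar T$, so it is noetherian. Its ideals correspond to those of $\cC(T)\otimes\bar k$, which is therefore noetherian and algebraic over $\bar k$, hence artinian. So $\Frac(T)\otimes\bar k$ has finitely many primes, their product is nilpotent, and each prime quotient is simple with centre $\bar k$.

The contractions $P_1,\ldots,P_r$ of these primes to $\bar T$ are thus rational. By Corollary \ref{cor: lc} for $H\otimes\bar k$, there is an ideal $J_i\supsetneq P_i$ that lies in all primes properly containing $P_i$. It generates the unit ideal in the localization, so it contains a regular element $t_i$ of $T$.

Let $P'$ be a nonzero prime of $T$. An ideal of $\bar T$ that is maximal among those contracting to $P'$ is prime. It contains some $P_i$, and does so properly because $P_i\cap T=0$. Hence $P'$ contains the nonzero element $t_1\cdots t_r$.
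\end{proof}

\section{Cocommutative Hopf algebras of faster growth}\label{sec: converse}
In this section we prove Theorem \ref{thm: converse}. Let $k$ be algebraically closed of characteristic $p$. The primitive elements of a commutative Hopf algebra form a module over the twisted polynomial ring $k[\Fr]$, where $\Fr x=x^p$. For a commutative unipotent group scheme $G$ of finite type, the module $M(G)=\cP(\cO(G))={\rm Hom}(G,\mathbb{G}_a)$ is finitely generated. Its torsion submodule is therefore finite-dimensional.

\begin{prop}\label{prop: fail}
Let $G\ne1$ be a connected commutative unipotent algebraic group, and let $\Gamma$ be a finitely generated nilpotent-by-finite group of automorphisms of $G$. Suppose that $M(G)$ has no nonzero finite-dimensional $\Gamma$-stable subspace. Then $(0)$ is a rational prime of $T=\cO(G)\#k[\Gamma]$ that is not locally closed.
\end{prop}
\begin{proof}
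As $\Gamma$ acts faithfully, $k(G)\#k[\Gamma]$ is simple with centre $k(G)^\Gamma$. So $T$ is prime, its nonzero ideals meet $\cO(G)$ nontrivially, and $\cC(T)=k(G)^\Gamma$. The ring $\cO(G)$ is a polynomial ring, so the numerator and denominator of an invariant fraction in lowest terms are eigenvectors for $\Gamma$. A nonconstant eigenvector would generate a finite-dimensional stable subcoalgebra containing a nonzero primitive element. Thus $\cC(T)=k$.

Let $N$ be a nilpotent subgroup of finite index in $\Gamma$. The module $M(G)$ has no nonzero finite-dimensional $N$-stable subspace, and in particular it is torsion-free. Let $M$ be a nonzero $N$-stable $k[\Fr]$-submodule of least rank. It is free, and it defines an $N$-equivariant surjection from $G$ onto a vector group $V$ with $M(V)=M$. The image of $N$ in ${\rm Aut}(M)$ is infinite, so it has a central element $t$ of infinite order.

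We claim that $t$ has no eigenvalue $\mu$ on $M$. If $\mu^n=1$ with $n\geq 1$, then the kernel of $t^n-1$ is a nonzero $N$-stable submodule. It has full rank, so $t^n=1$, which is false. If $\mu$ is not a root of unity, then $\Fr^i$ maps the $\mu$-eigenspace injectively into the eigenspaces for the distinct values $\mu^{p^i}$. So the $\mu$-eigenspace has dimension at most the rank of $M$. Since it is $N$-stable, this is also impossible. Hence $M$ is torsion-free over $k[t]$.

Take finitely many generators $x$ of $M$ over $k[\Fr]$. For each of them the elements $t^ix$ are dependent over $k[\Fr]$, which gives a relation $\sum_{i=0}^rf_i(t)\Fr^ix=0$ with $f_i\in k[t]$ and $f_r\neq0$. Let $a\in\mathbb{F}_p[t]$ be monic and irreducible. Suppose that $a$ is coprime to these leading coefficients and to the characteristic polynomial of $t$ on $M/\Fr M$; this excludes only finitely many $a$.

Then $a$ is also coprime to all Frobenius twists of the $f_r$. Applying powers of $\Fr$ to the relations, we see that $M$ becomes a finite nonzero module when we invert the elements of $k[t]$ coprime to $a$. By Nakayama's lemma $aM\neq M$. So $a(t)$ is an isogeny of $V$ that is separable and is not an isomorphism. Its kernel is a nontrivial finite $N$-stable subgroup, and the kernels for distinct $a$ meet trivially.

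The points of $V$ with finite $N$-orbit therefore form an infinite subgroup. This subgroup is dense, since otherwise the elements of $M$ that vanish on it would form a nonzero $N$-stable submodule of smaller rank. Taking preimages in $G$ and their $\Gamma$-translates, we obtain nonzero $\Gamma$-stable radical ideals $I$ of $\cO(G)$ whose intersection is zero. The prime radical of $T/IT$ is nilpotent, so the intersection of the primes of $T$ containing $I$ meets $\cO(G)$ in $I$. Hence the intersection of all nonzero primes of $T$ meets $\cO(G)$ trivially, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: converse}]
By \cite[Corollary 1.3]{BBS} we may assume that ${\rm char}\,k=p$. Theorem \ref{thm: main} shows that $H^0$ is noetherian, hence so is $H$, and it gives one implication. Suppose that $H$ satisfies the equivalence. Then so does its quotient $k[\Gamma]$, and $\Gamma$ is nilpotent-by-finite by \cite[Theorem 1.2]{BBS}.

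If $\Gamma$ acts locally finitely on $\cP(H^0)$, then it does so on $H^0$, as in Proposition \ref{prop: D}. Take a finite-dimensional $\Gamma$-stable generating subspace $W\ni1$ of $H^0$, and a finite generating set $\Sigma\ni1$ of the monoid $\Gamma$. Then $(W+k\Sigma)^n\subseteq W^n\Sigma^n$, so $H$ has finite Gelfand-Kirillov dimension. We therefore assume that the action on $\cP(H^0)$ is not locally finite, and derive a contradiction.

Apply Propositions \ref{prop: D} and \ref{prop: A} to $H^0$, with $K=k$. The adjoint action of $H^0$ on itself is locally finite and linear over the centre, and $H^0$ is finite over its centre. So the annihilator $I$ of this action has finite codimension. The commutator map
$$(x,y)\mapsto x_1y_1S(x_2)S(y_2)=(x\cdot y_1)S(y_2)=x_1\,(y\cdot S(x_2))$$
vanishes if $x\in I$ or $y\in I$. Its image thus spans a finite-dimensional $\Gamma$-stable subcoalgebra. This generates a normal Hopf subalgebra $L$ of $H^0$ on which $\Gamma$ acts locally finitely. The quotient $H^0/L^+H^0$ is commutative, so it is $\cO(G)$ for a commutative unipotent group scheme $G$ of finite type. The kernel of $\cP(H^0)\to M(G)$ lies in $L$. Hence $\Gamma$ does not act locally finitely on $M(G)$.

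Let $W\subseteq M(G)$ be a finite-dimensional $\Gamma$-stable subspace, possibly zero. Let $G_W$ be the common scheme-theoretic kernel of its elements, and let $G'$ be the reduced identity component of $G_W$. The kernel of $M(G)\to M(G_W)$ is $k[\Fr]W$. The kernel of $M(G_W)\to M(G')$ is finite-dimensional, because $G_W/G'$ is finite. So $\Gamma$ does not act locally finitely on $M(G')$, and we may replace $G$ by $G'$.

We do this first with $W=0$, which makes $G$ reduced and connected. We then repeat it for as long as some $W\neq0$ exists, which lowers the dimension each time. In the end $G$ and the image $\bar\Gamma$ of $\Gamma$ in ${\rm Aut}(G)$ satisfy the hypotheses of Proposition \ref{prop: fail}. Since $\cO(G)\#k[\bar\Gamma]$ is a quotient of $H$, the algebra $H$ has a rational prime that is not locally closed.
\end{proof}

We end with the example promised in the introduction. Let $x$ and $y$ be primitive in $k[x,y]$, and let $\sigma$ be the Hopf automorphism with $\sigma(x)=y$ and $\sigma(y)=x+y^p$. Then $H=k[x,y][z^{\pm1};\sigma]$, with $z$ grouplike, is a pointed cocommutative noetherian Hopf domain whose group of grouplikes is $\mathbb{Z}$. The polynomial $\sigma^n(y)$ has degree $p^n$, so the adjoint action is not locally finite. By Proposition \ref{prop: D} and Theorem \ref{thm: converse}, $H$ has infinite Gelfand-Kirillov dimension and fails the Dixmier-Moeglin equivalence.

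\end{document}
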